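\documentclass[10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\St{St}
\DeclareMathOperator\mult{mult}
\newcommand{\T}{\mathbf T}
\renewcommand{\S}{\operatorname{S}}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cR}{\mathcal R}

\title{\textsc{The optimal Ramanujan bound and purity\\ for Drinfeld modular forms}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine the largest absolute value of a Hecke eigenvalue on Drinfeld cusp forms for $\GL_2(\F_q[T])$, and the number of eigenvalues attaining it, for every $q$, weight, type and prime. When $q$ is prime, we prove that every eigenform is pure and give a formula for the absolute values of all eigenvalues, with multiplicities.
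\end{abstract}

\tableofcontents

\section{Introduction}
Let $A=\F_q[T]$, with $q$ a power of the prime $p$. Let $\S_{k+2,l}$ be the space of Drinfeld cusp forms of level one, weight $k+2$ and type $l$. Each monic irreducible $\wp\in A$, of degree $d$ say, gives a Hecke operator $\T_\wp$. For elliptic cusp forms, Deligne's theorem says that all Frobenius eigenvalues have one absolute value, which depends only on the weight and the prime. In the Drinfeld setting the Frobenius eigenvalues are the Hecke eigenvalues themselves \cite{Bo02}, and many absolute values occur in a single weight. We ask which ones.

De Vries \cite{dVa} proved the Ramanujan bound for traces, over a general base ring. For $\F_q[T]$ and in our normalisation it reads
\[
\deg\Tr(\T_\wp^n\mid \S_{k+2,l})\le ndk/2 .
\]
In \cite{dVb} he conjectured that $k$ may be replaced by $k-(q-1)$, both for traces and for eigenvalues. In \cite{dVc} he proved this strong bound for traces and determined when it is attained; that paper leaves the eigenvalue form open. The $T$-adic valuations of the eigenvalues of $\T_T$ are a separate problem, for which see \cite{Hat}.

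Our first result is the best possible bound in each weight.

\begin{theorem}[Theorem~\ref{thm:top}]\label{thm:A}
Suppose $\S_{k+2,l}\ne0$. Let $w$ be the maximum of $u+v$ over all integers $u,v\ge0$ with
\begin{equation}\label{eq:pair}
u+v<k,\qquad qu+v\equiv(q+1)(l-1)\pmod{q^2-1},\qquad p\nmid\binom{k-u}{v}\binom{k-v}{u}.
\end{equation}
For every $\wp$, the largest degree of an eigenvalue of $\T_\wp$ on $\S_{k+2,l}$ is exactly $dw/2$. The number of eigenvalues of this degree is the number of ordered pairs $(u,v)$ attaining the maximum.
\end{theorem}

In particular $\deg\Tr(\T_\wp^n)\le ndw/2$. One always has $w\le k-(q-1)$, and equality forces $q\mid k+1$. If $q=p$ is odd and $k\ge p^3+2p^2$, then
\[
w=k-(p-1)\bigl(1+\|k+1\|\bigr),
\]
where $\|\cdot\|$ is the distance to the nearest multiple of $p$ (Corollary~\ref{cor:explicit}).

For prime $q$ we determine the degrees of all eigenvalues. They are indexed as follows.

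\begin{definition}\label{def:path}
Let $b_0,\dots,b_m\in\{0,\dots,p-1\}$. A \emph{path} $\pi$ starts at index $0$ in the state $a_0=0$. At index $j$, put $e_j=a_j+b_j-(p-1)$. The path makes one of three moves.
\begin{itemize}
\item \emph{Fusion}: choose $n_j$ with $\max(0,e_j+1)\le n_j\le\min(a_j,b_j)$, and put $a_{j+1}=a_j+b_j-2n_j$.
\item \emph{Crossing}, allowed if $e_j\ge0$: put $n_j=0$ and $a_{j+1}=e_j$.
\item \emph{Stop}, allowed if $e_j\ge0$.
\end{itemize}
The path must stop at some index $J\le m$. All its states lie in $[0,p-2]$. Set
\[
k_\pi=e_Jp^J+\sum_{j>J}b_jp^j,\qquad w_\pi=k_\pi+2\sum_{j<J}n_jp^j .
\]
Let $\mu_l(\pi)$ be the number of ways to write $k_\pi=u+v$ without carries in base $p$ and with
\[
pu+v\equiv(p+1)\Bigl(l-1-\sum_{j<J}n_j\Bigr)\pmod{p^2-1}.
\]
\end{definition}

Put $\mathcal E(-1)=\emptyset$ and $\mathcal E(0)=\{0\}$. For $k=pk'+k_0>0$ with $0\le k_0<p$, put $\mathcal E(k)=p\mathcal E(k')$ if $k_0=p-1$, and $\mathcal E(k)=p\mathcal E(k')\cup(k_0+1+p\mathcal E(k'-1))$ otherwise.

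\begin{theorem}[Theorem~\ref{thm:all}]\label{thm:B}
Let $q=p$.
\begin{enumerate}
\item Every eigenform in $\S_{k+2,l}$ is pure: its eigenvalues satisfy $\deg a_\wp=d\cdot\deg a_T$ for all $\wp$. In fact $a_\wp/a_T^d$ is a $1$-unit.
\item The multiset of the numbers $\deg a_T$ is obtained by taking $n+w_\pi/2$ with multiplicity $\mu_{l-n}(\pi)$, for each $n\in\mathcal E(k)$ and each path $\pi$ for the base $p$ digits of $k-2n$.
\end{enumerate}
\end{theorem}

We do not know whether purity holds when $q$ is not prime. In that case we determine only the top of the spectrum, by Theorem~\ref{thm:A}.

We use the Eichler--Shimura theory of B\"ockle \cite{Bo02} and the filtration of B\"ockle--Gr\"af--Perkins \cite{BGP}. That eigenforms give Hecke characters is due to B\"ockle \cite{Bo15}. The digit problem of Section~\ref{sec:top} is in the spirit of Sheats' work on the Goss zeta function \cite{She}. The differential equation of Section~\ref{sec:ode} is of the kind studied under the name of deformation data \cite{BW}. The fusion inequalities are familiar from three-point covers in characteristic $p$ \cite{Oss}.

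\subsection*{Outline of the paper}
Section~\ref{sec:cocycles} introduces cusp forms with several variables in the coefficients. In Section~\ref{sec:top} we compute the crystal of cusp forms and prove Theorem~\ref{thm:A}. In Section~\ref{sec:ode} we attach a differential equation to each eigenform. In Section~\ref{sec:purity} we locate the roots of its solutions and deduce Theorem~\ref{thm:B}.

\subsection*{Notation and conventions}
We write $K=\F_q(T)$, and $\deg=-v_\infty$ on $\mathbb C_\infty$. The degree of a polynomial in $\theta$ is $\deg_\theta$. As in \cite{dVb}, our $\T_\wp$ is $\wp^{-1}$ times the operator of Goss and Gekeler. On $\S_{k+2,l}$ it is $\wp^{k+1-l}$ times the adelic operator of \cite{dVa}. We assume $k\equiv2(l-1)\pmod{q-1}$, since otherwise the space is zero. Eigenvalues are counted with algebraic multiplicity. We write $u\preceq k$ if each base $p$ digit of $u$ is at most the corresponding digit of $k$.

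\section{Harmonic cocycles and Hecke characters}\label{sec:cocycles}

\subsection{Coefficients with several legs}
Let $V$ be a polynomial representation of $\GL_2$ over an algebraically closed field $\Omega\supset\F_q$. For $t\in\Omega$, let $V(t)$ be $V$ with matrices over $A$ acting through $T\mapsto t$. We call $t$ a \emph{leg}.

Now let $V$ be a tensor product of such modules. Let $\S_l(V)$ be the space of $V$-valued harmonic cocycles $c$ on the Bruhat--Tits tree of $K_\infty$ such that $\gamma c(\gamma^{-1}e)=\det(\gamma)^{l-1}c(e)$ for $\gamma\in\GL_2(A)$. Put
\[
(\T_\wp c)(e)=\sum_\gamma\gamma c(\gamma^{-1}e),\qquad
\gamma=\begin{pmatrix}\wp&b\\0&1\end{pmatrix}\ (\deg b<d)\quad\text{or}\quad\begin{pmatrix}1&0\\0&\wp\end{pmatrix}.
\]
Let $L(k)\subset\Sym^k$ be the simple module of highest weight $k$. It is spanned by the $e_1^ue_2^{k-u}$ with $u\preceq k$. We use the following known facts.

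\begin{itemize}
\item[(F1)] Restriction to the edges at the standard vertex identifies $\S_l(V)$ with $\operatorname{Hom}_{\GL_2(\F_q)}(\St\otimes\det^{l-1},V)$, because the quotient of the tree is a half-line. Here $\St=\Sym^{q-1}$ is projective. So $\S_l$ is exact, and the matrix of $\T_\wp$ is polynomial in the legs. Cocycles have finite support modulo $\GL_2(A)$. See \cite{Tei,BGP}.
\item[(F2)] The residue map identifies $\S_{k+2,l}$ with $\S_l(V(T))$, where $V$ is the module of symmetric $k$-tensors \cite{Tei}. Both $V$ and $\Sym^k$ have the composition factors $L(k-2n)\otimes\det^n$ with $n\in\mathcal E(k)$ \cite{BGP,Hat}.
\item[(F3)] Every $\T_\wp$ is injective on $\S_{k+2,l}$. This is deduced in \cite{dVb} from \cite{JP}.
\end{itemize}
Note that $\S_l(V\otimes\det^n(t))=\S_{l-n}(V)$, with $\T_\wp$ multiplied by $\wp(t)^n$.

\subsection{Eigenvalues as resultants}
\begin{lemma}\label{lem:g}
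Let $c\in\S_l(V)$ be an eigenform with eigenvalues $a_\wp$. There is a polynomial $g=\prod_i(\theta-\xi_i)\in\Omega[\theta]$ with $\deg_\theta g\equiv l-1\pmod{q-1}$ and $a_\wp=\prod_i\wp(\xi_i)$ for all $\wp$.
\end{lemma}
\begin{proof}
Take a basis of $V$ consisting of tensors of weight vectors. Let $\lambda$ be a coordinate of lowest total weight with $\lambda\circ c\neq0$. Then $\lambda\circ c$ defines a non-zero measure $\nu$ on $K_\infty/A$. For locally constant $\varphi$ we have
\[
a_\wp\int\varphi\,d\nu=\chi(\wp)\int\varphi(\wp x)\,d\nu+\chi'(\wp)\int\sum_{\deg b<d}\varphi\Bigl(\frac{x+b}\wp\Bigr)d\nu .
\]
Here $\chi(\wp)$ and $\chi'(\wp)$ are fixed monomials in the values of $\wp$ at the legs.

The continuous $\F_q$-linear forms on $K_\infty/A$ are the $\ell_a(x)=\operatorname{res}_\infty(ax\,dT)$ with $a\in A$. They generate the algebra of locally constant functions. Choose $s$ minimal such that
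\[
\Xi(a_1\otimes\dots\otimes a_s)=\int\ell_{a_1}\cdots\ell_{a_s}\,d\nu
\]
is a non-zero functional on $A^{\otimes s}\otimes\Omega=\Omega[X_1,\dots,X_s]$. For $\varphi=\ell_{a_1}\cdots\ell_{a_s}$, the sum over $b$ is a polynomial of degree less than $s$ in linear forms, since its top term occurs $q^d$ times. So $\Xi$ kills the ideal generated by all $\chi(\wp)\prod_i\wp(X_i)-a_\wp$. This ideal therefore has a zero. Its coordinates, together with the legs occurring in $\chi$, are the $\xi_i$. The same computation for $\operatorname{diag}(\zeta,1)$ with $\zeta\in\F_q^\times$ gives the congruence.
\end{proof}

\section{The optimal Ramanujan bound}\label{sec:top}
In this section $q=p^f$ is arbitrary, and $V$ is $\Sym^k$ or $L(k)$. The letters $u,v$ range over $0,\dots,k$ in the first case, and over the integers $\preceq k$ in the second.

\subsection{A matrix for the Hecke operators}
Define a directed graph whose vertices are the $(i,u)$ with $1\le i\le k$ and
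\begin{equation}\label{eq:vertex}
(q-1)(i-u)\equiv k-(q+1)(l-1)\pmod{q^2-1}.
\end{equation}
Draw an edge $(i,u)\to(i',v)$ with label $\binom{k-u}vx^v\in\F_p[x]$ if this label is non-zero and $qi-i'=k-u-v$. Let $M(x)$ be the matrix of labels, with columns indexed by sources.

\begin{proposition}\label{prop:matrix}
Let $\vartheta$ be a root of $\wp$. Then
\[
\det\bigl(1-X\T_\wp\mid\S_l(V(T))\bigr)=\det\bigl(1-XM(\vartheta-T)M(\vartheta^q-T)\cdots M(\vartheta^{q^{d-1}}-T)\bigr).
\]
\end{proposition}
\begin{proof}
First let $V=\Sym^k$. We may take $l>k$. Let $\mathcal F$ be the $\tau$-sheaf of the universal Drinfeld module, let $\Theta$ be the structure map of the moduli stack, and put $\mathcal S=R^1\Theta_!(\det^{l-k-1}\mathcal F\otimes\Sym^k\mathcal F)$. By B\"ockle's theorems, recalled in \cite[\textsection4.2]{dVa}, the adelic Hecke operator has the same characteristic polynomial on $\S_{k+2,l}$ as on the generic fibre of $\mathcal S$ modulo its nilpotent part. It acts as $\tau^d$ on the fibre of the crystal at $\wp$.

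We check that the two fibres give the same non-zero eigenvalues. It suffices to do so modulo almost every prime $\mathfrak n$ of the coefficient ring. There the coefficient sheaf becomes constant on $Y(\mathfrak n)$, with fibre a $\GL_2(A/\mathfrak n)$-module $V'$. Let $\mathcal H=H^1(X(\mathfrak n),\mathcal O(-\text{cusps}))$, taken over $A[1/\mathfrak n]$. The $\tau$-fixed vectors in a geometric fibre of $\mathcal H$ form $H^1_c(Y(\mathfrak n),\F_q)$, and they lift uniquely to the strict henselisation. As $H^0_c=0$, the locally free sheaf $(\mathcal H\otimes V')^{\GL_2(A/\mathfrak n)}$ represents $\mathcal S/\mathfrak n$. On it $\tau$ is generically injective, because Mumford curves are ordinary. The Hecke operator acts on $\mathcal H$, the Lie algebra of the generalised Jacobian, with constant characteristic polynomial. At $\wp$, one term of the congruence relation has zero differential and the other is $\tau^d$. This proves the claim.

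It remains to compute $\mathcal S$. The family $\phi_T=\theta+y\tau-\tau^2$ presents the moduli stack as $[\mathbb A^1_y/\mu_{q^2-1}]$. With $x=\theta-T$, the sheaf $\mathcal F$ has a basis with $\tau e_1=e_2$ and $\tau e_2=xe_1+ye_2$. The weights of $y,e_1,e_2$ are $1-q,1,q$. Extend $\Sym^k\mathcal F$ to $\mathbb P^1$ as $\mathcal O(-(k+1)\infty)\otimes\Sym^k$. Then $\tau$ extends and vanishes at $\infty$, so $H^1$ of this bundle computes compactly supported cohomology \cite{BP}. It has the basis $y^{-i}e_1^ue_2^{k-u}$ with $1\le i\le k$, and
\[
\tau(y^{-i}e_1^ue_2^{k-u})=\sum_v\binom{k-u}vx^v\,y^{-qi+k-u-v}e_1^ve_2^{k-v}.
\]
After the determinant twist, invariance under $\mu_{q^2-1}$ is the condition \eqref{eq:vertex}. The twist multiplies $\tau^d$ by $\wp^{l-k-1}$, which our normalisation removes.

Both sides of the identity factor over the composition factors of $\Sym^k$, compatibly with determinant twists. Induction on $k$ gives the case $V=L(k)$.
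\end{proof}

\subsection{Closed walks}
Call $(u,v)$ \emph{admissible} if it satisfies \eqref{eq:pair}, and let $w$ be the maximum of $u+v$ over admissible pairs. The map $(u,v)\mapsto\bigl(\frac{k-u-v}{q-1},u\bigr)$ identifies admissible pairs with the vertices that lie on a closed walk with constant $i$. These walks form disjoint cycles of length one or two.

\begin{lemma}\label{lem:walk}
Let $(i_n,u_n)_{n\in\Z}$ be a walk of period $N$. Then an admissible pair exists, and the mean of the $u_n$ is at most $w/2$. If equality holds, then $i_n$ is constant.
\end{lemma}
\begin{proof}
A closed walk stays in one composition factor, so we may assume $V=L(k)$. We take $l\ge1$. If all $u_n$ vanish, then $i_n$ is constant and there is nothing to prove. Assume that they do not.

Put $s_n=k-u_n-u_{n+1}=qi_n-i_{n+1}$. By Lucas' theorem the sum $k=s_n+u_n+u_{n+1}$ has no carries. Let $(q^2-1)\gamma_n$ be the right side of \eqref{eq:vertex} minus the left. Then $u_n-(l-1)=q\gamma_n-\gamma_{n+1}$. Summing over a period gives
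\begin{equation}\label{eq:cong}
\sum q^{-n}s_n\equiv\sum q^{-n}(u_n-l+1)\equiv0\pmod{q^N-1}.
\end{equation}

\emph{1. Carries.} For an $N$-periodic sequence of integers $x_n\ge0$ with base $p$ digits $x_{n,j}$, put
\[
X_\nu=\sum_{fn-j=\nu}x_{n,j},\qquad X^*_\nu=\sum_{a\ge0}p^{-a-1}X_{\nu+a}.
\]
Then $X_\nu=pX_\nu^*-X^*_{\nu+1}$, and $(q^N-1)X_\nu^*\equiv p^{\nu-1}\sum q^{-n}x_n\pmod{q^N-1}$. Let $S,U,B,\Lambda$ be the sequences attached in this way to $s_n,u_n,k,l-1$. We have $S_\nu+U_\nu+U_{\nu+f}=B_\nu$. By \eqref{eq:cong}, the $S_\nu^*$ are positive integers. Moreover $U^*>0$, and $U^*\equiv\Lambda^*$ and $B^*\equiv2\Lambda^*$ modulo $\Z$.

\emph{2. Sorting.} Write $k$ as a sum of powers $p^j$ according to its digits. Of these, $B_\nu$ have $j\equiv-\nu\pmod f$. Let $\phi_\nu(z)$ be the sum of the $z$ smallest among them. This function is convex, and
\[
\sum_{n\bmod N}s_n\ge\sum_{\nu\bmod fN}\phi_\nu(S_\nu).
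\]
For $1\le a\le N$, let $I^a_\nu$ be the $a$-th smallest of the $S^*_{\nu+fn}$, with $n$ modulo $N$. Put $S^a_\nu=pI^a_\nu-I^a_{\nu+1}$, a sequence of period $f$. Sorting two lists does not enlarge the range of their termwise differences, and does not increase the sum of a convex function of these differences. Hence $0\le S^a\le B$ and
\begin{equation}\label{eq:sort}
\sum_{n\bmod N}s_n\ge\sum_{a=1}^Ns^a,\qquad\text{where } s^a=\sum_{\nu\bmod f}\phi_\nu(S^a_\nu).
\end{equation}
Here $0<s^a\preceq k$.

\emph{3. Each $k-s^a$ is the sum of an admissible pair.} Put $R=B-S^a$. Consider the non-zero integer sequences $W\ge0$ of period $f$ with $W^*\equiv\Lambda^*$ and $\Delta:=R^*-2W^*\ge0$. One is given by $W^*_\nu=\min_nU^*_{\nu+fn}$. Choose one for which the sum of $W^*$ over a period is maximal. Then $\Delta$ is integral, and
\begin{equation}\label{eq:max}
W_\nu\ge1\ \Longrightarrow\ \Delta_{\nu+1}\le1,
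\end{equation}
since otherwise we could add $1$ to $W^*$ on the class of $\nu+1$. It follows that $R_\nu-W_\nu=W_\nu+p\Delta_\nu-\Delta_{\nu+1}$ is non-negative, whether or not $W_\nu=0$.

Choose $\nu_0$ with $W_{\nu_0}\ge1$. Define $Y$ of period $2f$ by $Y^*=W^*$ on $(\nu_0,\nu_0+f]$ and $Y^*=R^*-W^*$ on $(\nu_0+f,\nu_0+2f]$. Then $Y^*\equiv\Lambda^*$ and $Y_\nu+Y_{\nu+f}=R_\nu$. Each $Y_\nu$ equals $W_\nu$ or $R_\nu-W_\nu$, except for
\[
Y_{\nu_0+f}=W_{\nu_0}-\Delta_{\nu_0+1},\qquad Y_{\nu_0}=R_{\nu_0}-W_{\nu_0}+\Delta_{\nu_0+1}.
\]
So $Y\ge0$ by \eqref{eq:max}. We can therefore split the digits of $k-s^a$ between two numbers $u,v$ so that $Y$ is attached to the sequence $u,v,u,v,\dots$. The condition $Y^*\equiv\Lambda^*$ is the congruence in \eqref{eq:pair}. Hence $(u,v)$ is admissible.

\emph{4. Conclusion.} We now have $s^a\ge k-w$, so \eqref{eq:sort} gives the inequality. If equality holds, all $s^a$ agree. Then all $S^a$ agree, so $S$ has period $f$. Each $S_\nu$ must also be made up of the smallest available powers. So $s_n$ is constant, and hence so is $i_n$.
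\end{proof}

\subsection{The bound}
\begin{theorem}\label{thm:top}
The space $\S_l(V(T))$ is non-zero if and only if there is an admissible pair. In that case the eigenvalues of $\T_\wp$ have degree at most $dw/2$. The number attaining this bound is the number of admissible pairs with $u+v=w$.
\end{theorem}
\begin{proof}
If there is no admissible pair, the graph has no cycles. Then $\T_\wp$ is nilpotent, and the space is zero by (F3).

Otherwise give an edge with target $(i',v)$ the length $v-w/2$. By Lemma~\ref{lem:walk} no cycle has positive length. So the greatest length $\eta(z)$ of a walk ending at a vertex $z$ is finite. Conjugate each $T^{-w/2}M(\vartheta^{q^j}-T)$ by $\operatorname{diag}(T^{-\eta(z)})$. The resulting matrices have entries of degree at most $0$, and they all have the same reduction $\bar M$. The cycles in the support of $\bar M$ are exactly the cycles of length zero. By Lemma~\ref{lem:walk} these are the disjoint cycles formed by the admissible pairs with $u+v=w$. So the number of non-zero eigenvalues of $\bar M^d$ is the number of these pairs. Now apply Proposition~\ref{prop:matrix}.
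\end{proof}

By (F2), the case $V=\Sym^k$ is Theorem~\ref{thm:A}.

\begin{corollary}\label{cor:explicit}
Let $V=\Sym^k$. Then $w\le k-(q-1)$, and equality implies $q\mid k+1$. If $q=p$ is odd and $k\ge p^3+2p^2$, then $w=k-(p-1)(1+\|k+1\|)$.
\end{corollary}
\begin{proof}
Write $s=k-u-v=(q-1)i$. The binomial condition says that $u+s$ and $v+s$ have no carries. For $i=1$ this forces $q\mid u$ and $q\mid v$.

Let $q=p$ and $i\le p$. The digits of $s$ are $p-i$ and $i-1$, so the conditions on the digits of $u,v$ are $u_0,v_0\le i-1$ and $u_1,v_1\le p-i$. The first is compatible with $u+v\equiv k-s\pmod p$ if and only if $\|k+1\|\le i-1$. For $i=1+\|k+1\|$ we have $2(p-i)\ge p-1$, so the second can also be met. This prescribes $u$ modulo $p^2$, while \eqref{eq:pair} prescribes it modulo $p+1$. There is a solution with $0\le u<p^2(p+1)\le k-s$.
\end{proof}

\section{A differential equation for eigenforms}\label{sec:ode}
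From now on $q=p$. Fix digits $b_0,\dots,b_m$ and indeterminates $t_0,\dots,t_m$, and put
\[
V=\bigotimes_j\Sym^{b_j}(t_j),\qquad F=\prod_j(\theta-t_j)^{b_j}.
\]
The substitution $t_j=T^{p^j}$ turns $V$ into $L(k)(T)$, where $k=\sum b_jp^j$.

\subsection{Generic legs}
We need two character identities for $\GL_2(\F_p)$. Let $0\le a,b\le p-1$ and $e=a+b-(p-1)$. Then
\begin{equation}\label{eq:CG}
\Sym^a\otimes\Sym^b=\St\otimes\Sym^e+\sum_{n=\max(0,e+1)}^{\min(a,b)}\Sym^{a+b-2n}\otimes\det{}^n,\qquad
\St\otimes\St=\St+\operatorname{Ind}_{\F_{p^2}^\times}1,
\end{equation}
where $\Sym^e=0$ if $e<0$. The first is the Clebsch--Gordan formula. The second is checked on central, split and elliptic elements. Now $\mu_l(\pi)$ is the multiplicity of $\det^{l-1-\sum n_j}$ in the restriction of $L(k_\pi)$ to $\F_{p^2}^\times$. Applying \eqref{eq:CG} from left to right and using (F1), we obtain
\begin{equation}\label{eq:dim}
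\dim\S_l(V)=\sum_\pi\mu_l(\pi).
\end{equation}

List the eigensystems of $\S_l(V)$ with multiplicity, and choose $g$ for each by Lemma~\ref{lem:g}. Replacing factors $(\theta-\xi)^p$ by $\theta-\xi^p$, we arrange that all roots have multiplicity less than $p$. The roots are integral over $\F_p[t]=\F_p[t_0,\dots,t_m]$, because a valuation that is negative on a root is negative on almost all $a_\wp$. So the polynomials $g$ can be specialised along with the legs.

\begin{lemma}\label{lem:generic}
No root of $g$ lies in $\overline\F_p$ or has the form $t_j^{p^i}$ with $i\in\Z$.
\end{lemma}
\begin{proof}
A root in $\overline\F_p$ makes some $a_\wp$ vanish, which contradicts (F3) after substituting $t_j=T^{p^j}$.

In the second case, specialise $t_j$ to $0$ and the other legs to $1$. Then $a_T=0$. By exactness, $\T_T$ has a kernel on some $\S_{l'}(\Sym^a(0)\otimes\Sym^b(1))$ with $a,b<p$. Proposition~\ref{prop:matrix}, applied to $L(a+bp^N)$ for large $N$, gives the trace of $\T_T$ as a polynomial in the two legs. At $(0,1)$ it is
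\[
\sum_v(-1)^v\binom{b-v}v,\qquad 0\le2v\le b,\quad 2v<a+b,\quad v\equiv l'-1\pmod{p-1}.
\]
There is at most one term, and such a term is non-zero. By \eqref{eq:CG}, the dimension of the space is the number of $v\ge0$ with $v\equiv l'-1$ such that either $2v=e$, or $v=0$ and $e=p-1$. Each such $v$ occurs in the sum. So the space is zero, or it is a line on which $\T_T\ne0$. This is a contradiction.
\end{proof}

\subsection{The equation}
Every rational function can be written uniquely as $\varphi=\sum_{i=0}^{p-1}\theta^i\varphi_i(\theta^p)$. Define the Cartier operator by $C\varphi=\varphi_{p-1}(\theta)$. Its kernel consists of the derivatives. We have $\operatorname{ord}_{\zeta^p}C\varphi\ge\lfloor\operatorname{ord}_\zeta\varphi/p\rfloor$, and the residue of $C\varphi$ at $\zeta^p$ equals that of $\varphi$ at $\zeta$.

We use the following results of Drinfeld and Katz.
\begin{itemize}
\item[(F4)] An eigensystem of $\overline\F_p$-valued harmonic cocycles of level $N$ lifts to an Eisenstein or a cuspidal automorphic form. In the first case its eigenvalues are given by a Dirichlet character unramified outside $N\infty$. In the second case there is an isogeny factor $B$ of the Jacobian of a Drinfeld modular curve, with an action of the ring of integers $\mathcal O$ of the Hecke field and $\dim B=\operatorname{rk}\mathcal O$. It has good reduction outside $N\infty$, and is totally degenerate over a finite separable extension of $K_\infty$. Its Frobenius at $\wp$ has characteristic polynomial $X^2-\tilde a_\wp X+\tilde\epsilon(\wp)p^d$ over $\mathcal O$, where $\tilde a_\wp$ and $\tilde\epsilon$ are the lifted eigenvalue and central character. See \cite{Dri,GR}.
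\item[(F5)] For an ordinary abelian scheme $B$ over $\overline\F_p[[z]]$, the Hodge bundles of $B$ and $B^\vee$ have bases fixed by Verschiebung. In these bases the Kodaira--Spencer pairing is, up to sign, $d\log$ of the Serre--Tate parameters \cite[Thm~3.7.1]{Katz}.
\end{itemize}

\begin{proposition}\label{prop:ode}
For each $g$ there is a non-zero polynomial $h$, vanishing at every multiple root of $g$, such that
\begin{equation}\label{eq:ode}
C(Fh/g^2)=h .
\end{equation}
\end{proposition}
\begin{proof}
Legs with $b_j=0$ play no role, and we ignore them.

\emph{1. Specialisation.} Any solution has $\deg_\theta h\le\deg_\theta F$. So we are asking for a non-zero solution of a finite linear system over the domain generated by the legs and the roots of $g$. It suffices to find one at a Zariski dense set of $\overline\F_p$-points.

We use the points at which distinct roots stay distinct, $g$ has no non-constant factor in $\F_p[\theta]$, and no root is conjugate over $\F_p$ to a leg. The first two conditions define a non-empty open set. For the third, let $G\in\F_p[t][\theta]$ be the product of the minimal polynomials of the roots. By Lemma~\ref{lem:generic}, each equation $G(t_j^{p^i})=0$ with $|i|\le D/2$ defines a hypersurface of degree $O(p^{D/2})$. Together these contain a proportion $O(Dp^{-D/2})$ of the points of $\F_{p^D}^{m+1}$. Letting $D\to\infty$ proves density.

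Fix such a point. Let $N$ be the product of the minimal polynomials of the legs, and put $\cR=\overline\F_p[\theta,1/N(\theta)]$.

\emph{2. Comparing characters.} Write $\psi[\wp]=\prod_{\wp(\vartheta)=0}\psi(\vartheta)$ and $\tilde g=(-1)^{\deg_\theta g}g$, so that $a_\wp=\tilde g[\wp]$. Suppose $\psi\in\cR$ and $\eta\in\cR^\times$ satisfy $\psi[\wp]=a_\wp\eta[\wp]$ for almost all $\wp$. We claim that
\begin{equation}\label{eq:cob}
\psi=\tilde g\,\eta\,U(\theta^p)/U(\theta)\quad\text{with }U\in\cR .
\end{equation}
The equation for $U$ defines a torsor over $\F_p(\theta)$ under the multiplicative group of a finite field of coefficients. Almost all its Frobenius elements are trivial. By Chebotarev's theorem there is a rational solution $U$. Suppose $U$ has poles outside $N$, and let $\zeta^p$ be one of maximal order. Since $\operatorname{ord}_\zeta\psi\ge0$ and $\operatorname{ord}_\zeta g<p$, that order is $1$, the point $\zeta$ is also a pole, and $\operatorname{ord}_\zeta g=p-1$. Repeating this, we find that $g$ vanishes on a whole Frobenius orbit, which we excluded.

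\emph{3. The Eisenstein case.} Twist $V$ by a power $\det^n(t_0)$ with $n\equiv1-l\pmod{p-1}$, and put $\eta=(t_0-\theta)^n$. We obtain an eigensystem as in (F4), with eigenvalues $a_\wp\eta[\wp]$ and central character $(F\eta^2)[\wp]$. Here we use that $\deg_\theta F$ is even if $p$ is odd.

If it is Eisenstein, then \eqref{eq:cob} holds with $\psi$ a unit. Counting zeros outside $N$ gives $g=1$. So $l\equiv1\pmod{p-1}$ and $\deg_\theta F=(p-1)\alpha$ with $\alpha\ge1$. The map $h\mapsto C(Fh)$ preserves the polynomials of degree less than $\alpha$, and it preserves the coefficient of $\theta^{\alpha-1}$. Hence it has a non-zero fixed vector.

\emph{4. The cuspidal case.} Take $B$ from (F4), over $\F_p(\theta)$. Let $\lambda$ be the kernel of the map $\mathcal O\to\overline\F_p$ that gives our eigensystem. By the uniformisation at $\infty$, the variety $B$ is ordinary and has only finitely many $\lambda$-power torsion points over the separable closure. Dividing by them, we may assume that it has none.

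Let $\mathcal D_1,\mathcal D_2$ be $H^1_{\rm dR}\otimes_{\mathcal O}\overline\F_p$ for $B$ and $B^\vee$. These are dual free $\cR$-modules of rank two with connection. Let $\omega_i$ generate the image of the Hodge bundle in $\mathcal D_i$. Verschiebung has the form $x\mapsto v_i(x)\,\sigma^*\omega_i$, where $\sigma$ is $\theta\mapsto\theta^p$. The linear forms $v_i\colon\mathcal D_i\to\cR$ are surjective and horizontal, and their kernels are orthogonal. Put
\[
\psi_i=v_i(\omega_i),\qquad\kappa=\langle\nabla_{d/d\theta}\,\omega_1,\omega_2\rangle\in\cR .
\]

Apply (F5) at an ordinary point. Logarithmic forms are fixed by the Cartier operator. So $C$ takes the Kodaira--Spencer pairing of $\omega_1/\psi_1$ and $\omega_2/\psi_2$ to that of their images under Verschiebung. That is,
\begin{equation}\label{eq:KS}
C\bigl(\kappa/(\psi_1\psi_2)\bigr)=\kappa .
\end{equation}
If $\kappa$ were zero, the Serre--Tate class would vanish modulo $\lambda$, and the connected--\'etale sequence of $B[\lambda]$ would split over $\overline\F_p((z))$. This field is separable over $\F_p(\theta)$, so $B$ would have a non-zero separable $\lambda$-torsion point. Hence $\kappa\ne0$.

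At an ordinary $\wp$, the numbers $\psi_i[\wp]$ are the reductions of the unit roots of Frobenius on $B$ and $B^\vee$. By (F4) they are $a_\wp\eta[\wp]$ and $a_\wp(F\eta)^{-1}[\wp]$, in a fixed order. Let $U_1,U_2\in\cR$ be given by \eqref{eq:cob}, and put $h=\kappa U_1U_2$. Then \eqref{eq:KS} becomes \eqref{eq:ode}.

Let $\zeta$ be a multiple root of $g$ with $U_1U_2(\zeta)\ne0$. Then $v_1(\nabla\omega_1)=\psi_1'$ and $v_2(\omega_2)=\psi_2$ vanish at $\zeta$. By orthogonality $\kappa(\zeta)=0$. So $h$ vanishes at all multiple roots of $g$.

Finally, suppose $h$ has a pole, and let $\zeta^p$ be one of maximal order. It is a root of $N$, and $g$ has no zeros on its Frobenius orbit. By \eqref{eq:ode} the pole is simple, $\zeta$ is a pole too, and $F(\zeta)\ne0$. Going round the orbit we reach a leg, which is a contradiction. So $h$ is a polynomial.
\end{proof}

\section{Purity and the degrees of all eigenvalues}\label{sec:purity}

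\subsection{A lemma on derivatives}
\begin{lemma}\label{lem:local}
Let $0\le a\le p-2$ and $0\le b\le p-1$. Let $G,H$ be polynomials of degrees $n,\nu$ over an algebraically closed field of characteristic $p$, with $G(0)H(0)\neq0$. Suppose that $\varphi=\theta^a(\theta-1)^bH/G^2$ is a derivative. Suppose also that
\begin{itemize}
\item[$(\dagger)$] if $H(\zeta)\ne0$, then $\operatorname{ord}_\zeta G\equiv0$ or $\beta+1\pmod p$, where $\beta=b$ for $\zeta=1$ and $\beta=0$ otherwise.
\end{itemize}
Put $c=a+b+\nu-2n$.
\begin{enumerate}
\item If $\nu=0$ and $c\ge0$, then $a+b-(p-1)<n\le\min(a,b)$. In particular $c\le p-2$.
\item If $\nu=1$ and $c\ge p$, then $n=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
In both cases $n<p$. Let $s$ be the number of distinct finite poles of $\varphi$. Let $z$ be the number of its non-zero zeros, with multiplicity. Integrating the partial fraction expansion gives a primitive $\Phi=Y/Q$ with
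\[
\deg_\theta Y=\deg_\theta Q+c+1=a+1+z-s .
\]
If $\varphi$ has order $o\in[0,p-2]$ at a point $\zeta$, then $\Phi-\Phi(\zeta)$ has order $o+1$ there. So
\begin{equation}\label{eq:one}
o\le a+z-s .
\end{equation}
If $\varphi$ has order $o\ge0$ at $\zeta\ne0$, choose $c_0,c_1$ such that $\Phi-c_0-c_1\theta^p$ vanishes at $0$ and $\zeta$. Counting its zeros gives
\begin{equation}\label{eq:two}
a+1+\min(o+1,p)\le\deg_\theta Q+\max(c+1,p).
\end{equation}

1. If $G(1)=0$, then $1$ is a pole by $(\dagger)$. So $z=0<s$, which contradicts \eqref{eq:one} at $0$. Hence $G(1)\neq0$ and $G$ is squarefree. Thus $z=b$ and $s=n=\deg_\theta Q$. Also $b\ne p-1$, as $\varphi$ is a derivative. Now \eqref{eq:one} at $0$ and $1$ gives $n\le\min(a,b)$, and \eqref{eq:two} at $1$ gives $a+b+2\le n+p$.

2. Let $o$ be the largest order of a non-zero zero of $\varphi$. Then $o\le p$ and $z\le o+1$, while \eqref{eq:two} reads $\min(o+1,p)\le z-s$. If $o=p$, then $b=p-1$, $H(1)=0$, $G(1)\ne0$ and $s=0$, so $n=0$. If $o<p$, then $s=0$ and $\varphi$ has two distinct non-zero zeros, so $H(1)\ne0$. Any root of $G$ would then be a pole, by $(\dagger)$. Again $n=0$.
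\end{proof}

\subsection{Locating the roots}
Fix $h$ for each $g$. Let $E$ be a finite normal extension of $\F_p(t)$ that contains all their roots. For a real vector $r=(r_0<\dots<r_m)$, give $t_j$ the degree $r_j$. Write $\deg$ for any extension to $E$ of this weighted degree, so that $-\deg$ is a valuation. The finite group $\operatorname{Aut}(E/\F_p(t))$ acts on the space of these extensions, with quotient the space of vectors $r$ \cite[\textsection1.3]{Ber}. Hence any extension can be continued continuously as $r$ moves along a line.

For $\rho\in\mathbb R$, let $\ell_\rho$ be the Gauss extension of $\deg$ to $E(\theta)$ with $\ell_\rho(\theta)=\rho$. Let $Z_P(\rho)$ be the number of roots of degree at most $\rho$ of a polynomial $P$. Put
\[
a(\rho)=Z_F(\rho)-2Z_g(\rho)-(p-1)Z_h(\rho),\qquad
\delta(\rho)=\ell_\rho\Bigl(\frac{Fh}{g^2\,h(\theta^p)}\Bigr)-(p-1)\rho .
\]
By \eqref{eq:ode}, the function in brackets is $\theta^{p-1}$ plus a derivative. The decomposition defining $C$ is orthogonal for $\ell_\rho$. Therefore $\delta\ge0$, and if $\delta(\rho)>0$ then the reduction of $Fh/g^2$ at $\rho$ is a derivative. Here and below we rescale the variable and the function before reducing. The right slope of $\delta$ at $\rho$ is
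\begin{equation}\label{eq:slope}
a(\rho)-(p-1)-p\bigl(Z_h(p\rho)-Z_h(\rho)\bigr).
\end{equation}

We now allow a path to start at any index and in any state in $[0,p-2]$, and we put
\[
w_\pi(r)=2\sum_{j<J}n_jr_j+e_Jr_J+\sum_{j>J}b_jr_j .
\]
For a given start, this linear form determines $\pi$. We say that $(g,h)$ \emph{follows $\pi$ beyond $\rho_0$} if $\pi$ starts in the state $a(\rho_0)$ at the first index with $r_j>\rho_0$, and the following hold.
\begin{itemize}
\item[(a)] In the range of degrees $(\rho_0,r_J)$, the polynomial $g$ has $n_j$ roots of degree $r_j$ for each $j$, and $h$ has one root of degree $r_j$ for each crossing. Neither has any other roots in this range.
\item[(b)] The degrees exceeding $\rho_0$ of the roots of $g$ add up to $w_\pi(r)/2$.
\end{itemize}

\begin{proposition}\label{prop:follow}
Suppose that $\rho_0\ge0$, or that all roots of $h$ have positive degree. If $a(\rho_0)\le p-2$, then $a(\rho_0)\ge0$ and $(g,h)$ follows a unique path beyond $\rho_0$.
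\end{proposition}
\begin{proof}
The hypothesis gives $Z_h(p\rho)\ge Z_h(\rho)$ for $\rho\ge\rho_0$. So $\delta$ has slope at most $-1$ wherever $a(\rho)\le p-2$. In particular $\delta(\rho_0)>0$.

Let $\rho>\rho_0$ be the degree of a leg or a root. Let $n,\nu$ be the numbers of roots of $g,h$ of this degree. Put $b=b_j$ if $\rho=r_j$, and $b=0$ otherwise. At $\rho$ the function $a$ jumps from some value $a^-$ to
\[
a^+=a^-+b-2n-(p-1)\nu .
\]
If $\nu\ge1$, then $a^+\le a^-$.

Suppose $\delta(\rho)>0$. Up to a $p$-th power, the reduction of $Fh/g^2$ is $\theta^a(\theta-1)^bH/G^2$, where $a$ is the least residue of $a^-$ modulo $p$. It is a derivative, so $a\ne p-1$. We check $(\dagger)$. In a residue disc without roots of $h$, the roots of $g$ are simple and are not legs. The residues of $Fh/g^2$ vanish by \eqref{eq:ode}. This says that
\[
\frac{g''}g-\frac{(Fh)'}{Fh}\cdot\frac{g'}g
\]
is regular at these roots. So it has at most one simple pole in the disc, and its reduction has at most a simple pole at the corresponding point $\zeta$. The coefficient of the double pole is $o(o-1-\beta)$ with $o=\operatorname{ord}_\zeta G$. This gives $(\dagger)$.

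By Lemma~\ref{lem:local}(1), a jump with $\nu=0$ cannot take $a(\rho)$ up to or past an integer congruent to $-1$ modulo $p$. So, as long as $\delta>0$, each of the conditions $a(\rho)\le p-2$ and $a(\rho)<0$ persists once it holds. In particular $\delta$ has a first zero $\rho_1>\rho_0$.

The slope \eqref{eq:slope} at $\rho_1$ is non-negative, so $a^+\ge p-1$ there. Hence $\rho_1=r_J$ for some $J$, with $\nu=0$ and $a^-+b_J\ge p-1$. Thus $a^-\ge0$, and so $0\le a(\rho)\le p-2$ on all of $[\rho_0,r_J)$. Every earlier jump therefore has $\nu\le1$. By Lemma~\ref{lem:local} it is a fusion or a crossing, and no roots occur between the legs. This proves (a).

At $r_J$ we have $a^+\le2p-3$, so \eqref{eq:slope} also forces $Z_h(pr_J)=Z_h(r_J)$. The equation $\delta(r_J)=0$ now reads
\[
2\sum_{g(\xi)=0,\ \deg\xi\ge r_J}\deg\xi=e_Jr_J+\sum_{j>J}b_jr_j ,
\]
which is (b).

Suppose a second path $\pi'$ is followed, with stopping index $J'\ge J$. By (a) it agrees with $\pi$ before $J$, and
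\[
w_\pi(r)-w_{\pi'}(r)=\sum_{J<j\le J'}(p-1-a_j)(r_j-r_{j-1})+(p-1)\sum_{\substack{J\le j<J'\\ \text{crossing}}}r_j .
\]
All crossings have $r_j>0$, so this is positive unless $J=J'$. Uniqueness follows from (b).
\end{proof}

Let $r$ and $\deg$ vary continuously, with no root or leg of degree $\rho_0$. Then (a) and (b) are closed conditions, and there are finitely many paths. So the path is locally constant wherever the proposition applies.

In the cone $0<r_0<\dots<r_m$ we have $a(0)\le0$. The proposition with $\rho_0=0$ shows that all roots of $g$ and $h$ have positive degree, and that $(g,h)$ follows a path as in Definition~\ref{def:path}. Let $\mult(\pi)$ be the number of eigensystems that follow $\pi$. Throughout the cone, $\T_\wp$ has eigenvalues of degree $d\,w_\pi(r)/2$ with multiplicities $\mult(\pi)$.

\begin{corollary}\label{cor:pure}
On $\S_l(L(k)(T))$, the eigenvalues of $\T_\wp$ have the degrees $d\,w_\pi/2$ with multiplicities $\mult(\pi)$. For every eigensystem, $a_\wp/a_T^d$ is a $1$-unit.
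\end{corollary}
\begin{proof}
Consider the characteristic polynomial of $\T_\wp$ on $\S_l(V)$, and a coefficient that gives a vertex of its Newton polygon at $r=(p^j)_j$. The degree of this coefficient is linear in $r$ near that point, so its top-degree part is a single monomial. Its degree is therefore unchanged by the substitution $t_j=T^{p^j}$. The degrees of the other coefficients can only drop. This proves the first claim.

In particular $d^{-1}\deg\det\T_\wp$ does not depend on $\wp$. For $\xi\in\mathbb C_\infty$ we have $\deg\wp(\xi)\le d\max(0,\deg\xi)$, with equality for almost all $\wp$. If $\deg\xi\le0$, the inequality is strict for some $\wp$. So all roots of the specialised polynomials $g$ have positive degree. Hence $a_\wp/a_T^d=\prod\wp(\xi)/\xi^d$ is a $1$-unit.
\end{proof}

\subsection{Multiplicities}
\begin{proposition}\label{prop:mult}
For every path, $\mult(\pi)=\mu_l(\pi)$.
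\end{proposition}
\begin{proof}
By \eqref{eq:dim} it suffices to prove $\mult(\pi)\le\mu_l(\pi)$. Inserting a digit $0$ in front, we may assume $a:=b_0\le p-2$, so that $a_1=a$. We use induction on $m$. For $m=0$ there are no paths. Put $b=b_1$, $e=e_1$ and $W=\bigotimes_{j\ge2}\Sym^{b_j}(t_j)$.

\emph{1. The path that stops at index $1$.} Here $k-w_\pi=a+(p-1-a)p$ is the least positive multiple of $p-1$ that is $\preceq k$. All other paths have smaller $w_\pi$. So Theorem~\ref{thm:top} for $L(k)$ and Corollary~\ref{cor:pure} give $\mult(\pi)=\mu_l(\pi)$.

\emph{2. Moving the first two legs to zero.} Let $(g,h)$ follow any other path $\pi$, and let $\pi'$ be the part of $\pi$ from index $2$ on. Fix $r$ in the cone, with $r_2,\dots,r_m$ linearly independent over $\mathbb Q$. Put $\Sigma=\sum_{j\ge2}b_jr_j$, so that $w_{\pi'}(r)<\Sigma$. Let $r_0$ and $r_1$ decrease to $-\infty$ at the same rate. We claim that $g$ keeps $n_1$ roots of degree $r_1$, and that its other roots keep degrees at least $r_2$, with sum $w_{\pi'}(r)/2$.

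As long as all roots of $h$ have positive degree, Proposition~\ref{prop:follow} applies with $\rho_0$ very negative, and $(g,h)$ continues to follow $\pi$. This proves the claim if the move at index $1$ is a fusion. For a crossing it proves the claim for $r_1\ge0$.

For a crossing and $r_1\le0$, consider the following closed condition. The polynomial $g$ has no root of degree less than $r_2$; the polynomial $h$ has exactly one, and it has degree at most $r_1$; and $(g,h)$ follows $\pi'$ beyond $r_2/2$. We show that the condition is also open. Near a point where it holds, Proposition~\ref{prop:follow} with $\rho_0=r_2/2$ gives everything except the bound $r_1$ on the small root of $h$. Where this bound fails, the reduction of $Fh/g^2$ at $r_1$ is $\theta^a(\theta-1)^b$. This is not a derivative, as $a\le p-1\le a+b$. Hence
\[
0=\delta(r_1)=er_1+\Sigma-w_{\pi'}(r).
\]
At most one value of $r_1$ satisfies this equation. The set where the bound fails is open, so it is empty. This proves the claim.

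The functions $\deg$ on the integral closure of $\F_p[t]$ are bounded above as $r_1\to-\infty$, so they have a limit point with values in $[-\infty,\infty)$. It defines a specialisation with $t_0=t_1=0$. Let $\omega$ generate $\F_p^\times$. Define the \emph{signature} of an eigensystem as the pair formed by $2\deg a_{T+1}$ and the residue class of $a_{T+\omega}/a_{T+1}$. By the claim, our eigensystem specialises to one with signature $(w_{\pi'}(r),\omega^{n_1})$.

\emph{3. One leg at zero.} Let $0\le c\le p-1$. Consider the eigensystems of $\S_l(\Sym^c(0)\otimes W)$ with $2\deg a_{T+1}<\Sigma$. We claim that they have the signatures $(w_{\pi'}(r),1)$ with multiplicities $\mu_l(\pi')$. Here $\pi'$ runs over the paths that start at index $2$ in the state $c\bmod(p-1)$.

For $c\le p-2$, apply Step~2 with $(a,b)=(0,c)$, and the induction hypothesis to $\Sym^c(t_1)\otimes W$.

For $c=p-1$, take $(a,b)=(0,p-1)$. In the cone, the eigenvalues of $\T_{T+1}$ from Step~1 are the largest, and they have degree $\Sigma/2$. The corresponding coefficient of the characteristic polynomial has a leading monomial free of $t_0,t_1$. So the same number of eigenvalues have degree $\Sigma/2$ at $t_0=t_1=0$. By \eqref{eq:CG} there are $\dim\S_l(W)$ further eigensystems. It remains to see that they are those of $\S_l(W)$, which is the case $c=0$.

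The space $\S_l(W)\oplus\S_l(\St(0)\otimes W)$ consists of the $W$-valued cocycles of level $\Gamma_0(T)$. It contains $\S_l(W)$ and its translate by $\operatorname{diag}(1,T)$. A cocycle in their intersection is invariant under $\operatorname{SL}_2(A[1/T])$, and so vanishes by the finiteness of its support. Hence $\S_l(W)$ embeds in $\S_l(\St(0)\otimes W)$, compatibly with $\T_\wp$ for $\wp\ne T$.

\emph{4. Counting.} At $t_0=t_1=0$, the space $\S_l(V)$ is filtered according to the composition factors $\Sym^c\otimes\det^\nu$ of the $\GL_2(\F_p)$-module $\Sym^a\otimes\Sym^b$. By Step~3, only factors with $\nu\equiv n_1\pmod{p-1}$ can contribute the signature $(w_{\pi'}(r),\omega^{n_1})$.

The factors are found from the Clebsch--Gordan formula and the identity
\[
\Sym^s=\Sym^{s-p+1}+\Sym^{s-p-1}\otimes\det+\Sym^{2p-2-s}\otimes\det{}^{s-p+1}\qquad(p\le s\le2p-3).
\]
In \eqref{eq:CG}, the factors of $\St\otimes\Sym^e$ have $0\le\nu\le e\le p-2$. The value $\nu=0$ occurs once among them, with $c=e$, or with $c=p-1$ if $e=0$. The other terms of \eqref{eq:CG} have distinct $\nu$ with $e<\nu\le p-2$. So exactly one factor has $\nu\equiv n_1$, and it has $c\equiv a_2\pmod{p-1}$. Steps~2 and~3 now give $\mult(\pi)\le\mu_{l-n_1}(\pi')=\mu_l(\pi)$.
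\end{proof}

\begin{theorem}\label{thm:all}
Let $q=p$. For every eigensystem of $\S_{k+2,l}$ and every $\wp$, the quotient $a_\wp/a_T^d$ is a $1$-unit. The eigenvalues of $\T_\wp$ have the degrees $d(n+w_\pi/2)$ with multiplicities $\mu_{l-n}(\pi)$, where $n\in\mathcal E(k)$ and $\pi$ runs over the paths for the digits of $k-2n$.
\end{theorem}
\begin{proof}
Apply Corollary~\ref{cor:pure} and Proposition~\ref{prop:mult} to each composition factor in (F2).
\end{proof}

\begin{example}
Let $p=3$ and $k=26$. The digits are $2,2,2$, and $\mathcal E(26)=\{0\}$. There are three paths, which stop after zero, one and two crossings. They have $w_\pi=24,18,0$ and $\mu_2(\pi)=2,1,0$. So for every $\wp$, the three eigenvalues of $\T_\wp$ on $\S_{28,2}$ have degrees $12d$, $12d$ and $9d$.
\end{example}

\end{document}
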